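\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\one}{\mathbf 1}

\title{Multistability and Nondegeneracy of Reaction Networks\\ with Stoichiometric Subspaces of Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$, $n$ and $k$ be the maximum numbers of positive, nondegenerate positive and stable positive steady states of a mass-action network. We determine all triples $(p,n,k)$ that occur. (1) The only restrictions are $k\le n\le p$, $n<\infty$, and $n\ge\min\{p,2\}$ when $p$ is finite. Every such triple occurs with a stoichiometric subspace of dimension nine. (2) The Nondegeneracy Conjecture of Joshi and Shiu is false. It fails in every dimension $d\ge4$, and it fails for bimolecular networks. (3) The bounds $0\le k\le p$ are attained for every finite $p$ in dimension two, and all values in between occur in dimension three. (4) In dimension one, we list the possible triples without assuming that $p$ is finite.
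\end{abstract}

\noindent{\bf Key words.} reaction networks, mass-action kinetics, multistationarity, multistability, Nondegeneracy Conjecture

\section{Introduction}
This paper concerns two questions about counting the steady states of mass-action systems.

\begin{question}\label{q1}
If the maximum number of positive steady states of a network is known, what can its maximum number of stable positive steady states be?
\end{question}

\begin{question}\label{q2}
If the maximum number of positive steady states is finite, can it always be reached by nondegenerate steady states?
\end{question}

Stable steady states model the alternative outcomes of a biochemical switch, but most available criteria detect steady states regardless of their stability. This is the motivation for Question \ref{q1}, which was posed by Tang and Zhang \cite[Question 1.2]{TZ}. Nondegeneracy is necessary for exponential stability, and it is also the usual hypothesis for lifting steady states from a small network to a larger one. Joshi and Shiu conjectured that the answer to Question \ref{q2} is yes \cite[Conjecture 2.3]{JS}.

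The closest earlier work is \cite{TZ}, which builds on \cite{TX} and treats networks with a one-dimensional stoichiometric subspace and a finite maximum number $p$ of positive steady states. For these networks the conjecture holds, the maximum number of stable positive steady states is $\lfloor p/2\rfloor$ or $\lceil p/2\rceil$, and a sign condition decides between the two values \cite[Theorems 3.4 and 6.1]{TZ}. Later work in dimension one gives structural criteria for multistationarity \cite{LTZ,PV} and, for two reactions, for multistability \cite{LiTZ}. The rule that about half of the steady states are stable was recently proved for three-dimensional quadratic zero-one networks with three species \cite{TJZ}. The conjecture was first verified for some small networks \cite{JS,SW}. In arbitrary dimension, Feliu, Henriksson and Pascual-Escudero \cite{FHP} proved its case of two steady states for nondegenerate networks.

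We answer both questions by the following results, in which ``dimension'' refers to the stoichiometric subspace.
\begin{itemize}
\item[{\bf (1)}] In dimension one, we remove the finiteness hypothesis from the main theorem of \cite{TZ} (Theorem \ref{thm:main} (a) and Theorem \ref{thm:one}).
\item[{\bf (2)}] In dimension two, the maximum number of stable positive steady states can be $0$ and it can be $p$. From dimension three on, it can be any integer in between (Theorem \ref{thm:main} (b)).
\item[{\bf (3)}] For every $p\ge3$, there is a network of dimension four with maximum number $p$ that never has three nondegenerate positive steady states (Theorem \ref{thm:main} (c)). So the answer to Question \ref{q2} is no.
\item[{\bf (4)}] We find all relations among the three maximum numbers. Every combination that occurs at all occurs in each dimension $d\ge9$ (Theorem \ref{thm:main} (d)).
\end{itemize}

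The difficulty in each construction is to bound the number of steady states for \emph{all} parameters. For (2), we put the reactant vectors on a parabola. The steady states are then the multiple zeros of a solution of the heat equation, and Sturm's theory of zero numbers \cite{Sturm,Ang} counts them. For (3), we couple two copies of the inequality of arithmetic and geometric means. When equality holds, the network has up to $p$ steady states, all degenerate. Otherwise, a contraction estimate leaves at most two. For (4), we join the two networks in such a way that only one of them can contribute multiple steady states at a time.

Section \ref{sec:back} fixes the notation, and Section \ref{sec:main} states the main theorem with two examples. Section \ref{sec:exp} contains two lemmas on exponential sums. Section \ref{sec:gen} establishes the general restrictions and treats dimension one. The counterexample is analyzed in Section \ref{sec:nc}, and the proof of the main theorem is completed in Section \ref{sec:stab}. Section \ref{sec:dis} lists the cases that remain open.

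\section{Background}\label{sec:back}
\subsection{Chemical reaction networks}
A \emph{network} $G$ on species $X_1,\dots,X_s$ is a list of reactions $\alpha_j\to\beta_j$, $1\le j\le m$, where $\alpha_j,\beta_j\in\Z_{\ge0}^s$ and $\gamma_j:=\beta_j-\alpha_j\ne0$. It is \emph{bimolecular} if every $\alpha_j$ and every $\beta_j$ has coordinate sum at most two. For \emph{rate constants} $\kappa\in\R^m_{>0}$, mass-action kinetics gives
\begin{equation}\label{eq:sys}
\dot x=f(\kappa;x):=\sum_{j=1}^m\kappa_jx^{\alpha_j}\gamma_j .
\end{equation}
The span $S$ of the $\gamma_j$ is the \emph{stoichiometric subspace}, and $d:=\dim S$ is the \emph{dimension} of $G$. Fix an $(s-d)\times s$ matrix $W$ with kernel $S$. The sets $\{x\in\R^s_{>0}:Wx=c\}$ are the positive \emph{stoichiometric compatibility classes}, or \emph{classes} for short. We call $(\kappa,c)$ the \emph{parameters}.

\subsection{Multistationarity and multistability}
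From now on, a \emph{steady state} is a point $x\in\R^s_{>0}$ with $f(\kappa;x)=0$. Let $J:S\to S$ be the restriction of the Jacobian matrix of $f$ at this point. The steady state is \emph{nondegenerate} if $J$ is invertible, and \emph{stable} if all eigenvalues of $J$ have negative real parts. Steady states of either kind persist under small changes of $\kappa$, also when some $\kappa_j$ start at zero.

We write $cap_{pos}(G)$, $cap_{nondeg}(G)$ and $cap_{stab}(G)$ for the suprema, over all parameters, of the numbers of steady states, nondegenerate steady states and stable steady states in one class. Put
\[
cap(G):=\bigl(cap_{pos}(G),\,cap_{nondeg}(G),\,cap_{stab}(G)\bigr).
\]

\begin{conjecture}[Nondegeneracy Conjecture \cite{JS}]\label{conj}
Every network $G$ with finite $cap_{pos}(G)$ satisfies $cap_{nondeg}(G)=cap_{pos}(G)$.
\end{conjecture}

\section{Main Result}\label{sec:main}
Let $\T_d$ be the set of triples $cap(G)$ of networks of dimension $d$. Let $\T$ be the set of triples $(p,n,k)$, with $n,k\in\Z_{\ge0}$ and $p\in\Z_{\ge0}\cup\{\infty\}$, such that
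\[
k\le n\le p,\qquad\text{and}\qquad n\ge\min\{p,2\}\ \text{ if }p<\infty .
\]

\begin{theorem}\label{thm:main}
We have $\T_1\subset\T_2\subset\cdots\subset\T$, and the following statements hold.
\begin{itemize}
\item[(a)] $\T_1$ consists of all triples with $n\in\Z_{\ge0}$, $p\in\{n,\infty\}$ and $k\in\{\lfloor n/2\rfloor,\lceil n/2\rceil\}$, except $(\infty,1,0)$.
\item[(b)] For all integers $0\le k\le n$, the set $\T_2$ contains $(n,n,0)$ and $(n,n,n)$, and the set $\T_3$ contains $(n,n,k)$.
\item[(c)] $\T_4$ contains $(p,2,1)$ for every $2\le p\le\infty$.
\item[(d)] $\T_d=\T$ for every $d\ge9$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:nc}
Conjecture \ref{conj} is false in every dimension $d\ge4$. Moreover, for every integer $p\ge3$, there is a bimolecular network $G$ with $cap_{pos}(G)=p$ and $cap_{nondeg}(G)=2$.
\end{corollary}

\begin{example}
The network
\[
\begin{gathered}
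X_2\to0,\qquad X_1+2X_2\to2X_1+3X_2,\qquad 2X_1+5X_2\to4X_2,\\
3X_1+10X_2\to6X_1+11X_2,\qquad 4X_1+17X_2\to16X_2
\end{gathered}
\]
is the case $n=2$ of Lemma \ref{lm:two}, so it never has more than two steady states. For $\kappa=(4,12,13,6,1)$, the steady states are $(1,1)$ and $(2,1)$, and both are stable.
\end{example}

\begin{example}
Abbreviate $X=X_1+X_2+X_3$, $Y=Y_1+Y_2+Y_3$, and
\[
C=3Y_1+5Y_2+5Y_3,\qquad C'=4Y_1+3Y_2+7Y_3,\qquad C''=2Y_1+7Y_2+3Y_3 .
\]
Consider the following network with six species and eight reactions:
\[
\begin{array}{ll}
X+Y\xrightarrow{\kappa_1}2X+4Y,\qquad & X+C\xrightarrow{\kappa_5}C,\\
X+X_1+Y\xrightarrow{\kappa_2}X, & X_2+X_3+C'\xrightarrow{\kappa_6}X+C',\\
X+X_2+Y\xrightarrow{\kappa_3}X, & X+X_3+C\xrightarrow{\kappa_7}X+X_2+X_3+C,\\
X_3+Y\xrightarrow{\kappa_4}0, & 2X_1+X_2+C''\xrightarrow{\kappa_8}X+X_1+C''.
\end{array}
\]
Take $\kappa_6=1/36$, $\kappa_8=36$, and all other rate constants equal to $1$. The points with $x=(1,1,1)$ and
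\[
y=(1,2,12),\qquad y=(4,5,15),\qquad y=(9,10,20)
\]
are three steady states in one class. Up to a monomial factor, this is the system \eqref{eq:D} with $e=(1,-2,2)$. We show in Section \ref{sec:nc} that it has $cap_{pos}=3$ and $cap_{nondeg}=2$.
\end{example}

\section{Exponential Sums}\label{sec:exp}
\begin{definition}
Let $V_N$ be the space of functions
\[
F(\xi,\eta)=\sum_{j=0}^Nc_je^{j\xi+j^2\eta},\qquad c_j\in\R .
\]
A \emph{multiple zero} of a nonzero $F\in V_N$ is a point of $\R^2$ where $F=F_\xi=0$. Its \emph{weight} is $\lfloor\nu/2\rfloor\ge1$, where $\nu$ is the order of vanishing of $F(\cdot,\eta)$ there.
\end{definition}

The space $V_N$ is invariant under translations, and its elements satisfy $F_\eta=F_{\xi\xi}$. The next lemma is a form of Sturm's theorem on the heat equation \cite{Sturm,Ang}. We include the classical argument.

\begin{lemma}\label{lm:sturm}
Let $F\in V_N$ be nonzero.
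\begin{itemize}
\item[(1)] The multiple zeros of $F$ have total weight at most $N/2$.
\item[(2)] Suppose that $F_i\to F$ in $V_N$, and that $z$ is a multiple zero of $F$ of weight $q$. There are arbitrarily small rectangles centered at $z$ in which, for all large $i$, the multiple zeros of $F_i$ have total weight $q$.
\end{itemize}
\end{lemma}
\begin{proof}
Translate a zero of order $\nu$ to the origin. Taylor's formula and $F_\eta=F_{\xi\xi}$ give
\[
\lim_{\epsilon\to0^+}\epsilon^{-\nu}F(\epsilon\zeta,\pm\epsilon^2)
=\partial_\xi^\nu F(0,0)\sum_{0\le l\le\nu/2}\frac{(\pm1)^l\zeta^{\nu-2l}}{l!\,(\nu-2l)!},
\]
locally uniformly for $\zeta\in\mathbb C$. For the minus sign, the sum is a rescaled Hermite polynomial, which has $\nu$ simple real roots. For the plus sign, these roots are multiplied by $\sqrt{-1}$. By Hurwitz's theorem, the $\nu$ complex zeros of $F(\cdot,\eta)$ near $0$ are simple for small $\eta\ne0$. By symmetry under conjugation, all of them are real if $\eta<0$, and exactly $\nu-2\lfloor\nu/2\rfloor$ are real if $\eta>0$. Thus multiple zeros are isolated, and as $\eta$ increases past one of them, the number of nearby real zeros drops by twice its weight. Simple zeros continue by the implicit function theorem.

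(1) The function $F(\cdot,\eta)$ is a polynomial of degree at most $N$ in $e^\xi$, whose support does not depend on $\eta$. So it has at most $N$ real zeros, and they stay bounded while $\eta$ stays bounded. Their number therefore changes only by the drops just described, and the drops add up to at most $N$.

(2) Choose a small closed rectangle centered at $z$ that contains no other multiple zero, with $F\neq0$ on its two sides $\xi=\text{const}$. Twice the total weight inside is the number of zeros on the bottom side minus the number on the top side. These zeros are simple, so for large $i$ the same formula applies to $F_i$, with the same two numbers.
\end{proof}

The following lemma bounds the number of multiple zeros at which the higher terms are negligible. It is essential that $\epsilon$ does not depend on the coefficients.

\begin{lemma}\label{lm:trunc}
For $1\le k\le n$, there is $\epsilon(n,k)>0$ such that every nonzero $F\in V_{2n}$ has at most $k$ multiple zeros in the region
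\[
\sum_{j>2k}|c_j|e^{j\xi+j^2\eta}<\epsilon(n,k)\,|c_0| .
\]
\end{lemma}
\begin{proof}
Otherwise, for each $i\ge1$, some $F_i$ has distinct multiple zeros $z_i^0,\dots,z_i^k$ in the region defined by $\epsilon=1/i$. Let $\bar F_i\in V_{2k}$ be the sum of the terms of $F_i$ with $j\le2k$. It is nonzero because $c_0\ne0$. Pass to a subsequence along which every distance $|z_i^a-z_i^b|$ has a limit in $[0,\infty]$. Put $a$ and $b$ in the same cluster if this limit is $0$.

Fix a cluster and a member $a$. Divide $F_i(z_i^a+\cdot)$ by the largest absolute value $M_i$ of its coefficients. Along a further subsequence, the quotient converges to a nonzero $F\in V_{2n}$ with a multiple zero at the origin. The coefficients of the quotient with $j>2k$ are less than $1/i$ in absolute value. Hence $\bar F_i(z_i^a+\cdot)/M_i$ also converges to $F$.

Apply Lemma \ref{lm:sturm} (2) to both sequences. For large $i$, the multiple zeros of $F_i$ and of $\bar F_i$ in small fixed-size rectangles around $z_i^a$ have the same total weight, and this weight is at least the size of the cluster. The rectangles of different clusters can be taken disjoint. So $\bar F_i$ has total weight at least $k+1$, which contradicts Lemma \ref{lm:sturm} (1).
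\end{proof}

\section{Restrictions on the Numbers of Steady States}\label{sec:gen}
We first record two elementary constructions. Then we prove the restrictions that hold in every dimension, and finally we determine $\T_1$.

\subsection{Two constructions}
\begin{lemma}\label{lm:laurent}
A system \eqref{eq:sys} with $\alpha_j\in\Z^s$ and $\gamma_j\in\mathbb Q^s\setminus\{0\}$ has the same $S$ and the same triple $cap$ as some network.
\end{lemma}
\begin{proof}
Rescale the $\kappa_j$ so that the $\gamma_j$ become integral. Then multiply $f$ by a large power of $x_1\cdots x_s$, so that all $\alpha_j$ and $\alpha_j+\gamma_j$ become nonnegative. The steady states are unchanged, and each $J$ is multiplied by a positive number.
\end{proof}

We will therefore call such systems networks as well.

\begin{lemma}\label{lm:up}
If $(p,n,k)\in\T_d$, then $(p,n,k)$ and $(p,n,0)$ belong to $\T_{d+1}$.
\end{lemma}
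\begin{proof}
Add an independent species with $\dot z=\kappa-\kappa'z$ or $\dot z=\kappa'z-\kappa$, respectively.
\end{proof}

\subsection{Nondegenerate steady states}
For positive $x$, the linear map $\delta\mapsto f(\delta;x)$ sends $\R^m$ onto $S$. Hence
\[
\E:=\{(\kappa,x)\in\R^m_{>0}\times\R^s_{>0}:f(\kappa;x)=0\}
\]
is empty or a manifold of dimension $m+s-d$. The map $\pi(\kappa,x):=(\kappa,Wx)$ sends $\E$ to the parameter space, which has the same dimension. Its fibers are the sets of steady states for given parameters. The kernel of $d\pi$ is $\{0\}\times\ker J$, so the regular points of $\pi$ are the nondegenerate steady states.

Part (2) of the next lemma is essentially due to \cite{FHP}. We give a short proof for completeness.

\begin{lemma}\label{lm:nec}
\begin{itemize}
\item[(1)] Every nonempty open subset of $\E$ on which $\pi$ has finite fibers contains a regular point.
\item[(2)] For every network $G$, we have $cap(G)\in\T$.
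\end{itemize}
\end{lemma}
\begin{proof}
(1) The rank of $d\pi$ is constant near a point of the subset where it is largest. If it were not full there, the constant rank theorem would give an infinite fiber.

(2) Let $cap(G)=(p,n,k)$. Clearly $k\le n\le p$, and $n<\infty$ by B\'ezout's theorem. If $p=1$, then $n=1$ by (1). Suppose $2\le p<\infty$, and take two points of a fiber $\pi^{-1}(\theta)$. Choose disjoint closed balls $K_1,K_2\subset\E$ centered at them whose boundaries miss the fiber. Choose a connected open neighborhood $O$ of $\theta$ that misses $\pi(\partial K_1\cup\partial K_2)$.

By the theory of the degree modulo $2$, the number of preimages in $K_i$ has the same parity for all regular values in $O$. Regular values are dense by Sard's theorem. If both parities are odd, then $n\ge2$. Suppose that the parity is even for $K_i$. By (1), the set $\pi(K_i)\cap O$ has an interior point, so it contains a regular value. This value has a positive even number of preimages in $K_i$, and again $n\ge2$.
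\end{proof}

The argument of \cite[Theorem 6.1]{TZ}, which compares two opposite perturbations, extends as follows. It shows that a counterexample to Conjecture \ref{conj} needs steady states with $\dim\ker J\ge2$.

\begin{lemma}\label{lm:corank}
If, for some parameters, $G$ has $N$ steady states that are isolated in their class and satisfy $\dim\ker J\le1$, then $cap_{nondeg}(G)\ge N$.
\end{lemma}
\begin{proof}
Choose $\delta\in\R^m$ outside finitely many hyperplanes, so that $f(\delta;x)$ and the image of $J$ span $S$ at each of the $N$ points. Near each point, the solutions $(x,t)$ of $f(\kappa+t\delta;x)=0$ with $x$ in the class form an analytic arc. The function $t$ is not constant on this arc, so $t=\pm\sigma^r$ in a suitable local coordinate $\sigma$. The points with $\sigma\ne0$ are nondegenerate steady states, because $dt/d\sigma\ne0$ there. For small $t_0>0$, the equations $t=t_0$ and $t=-t_0$ together have two solutions on each arc. So one of $\kappa\pm t_0\delta$ yields at least $N$ nondegenerate steady states.
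\end{proof}

\subsection{Networks with one-dimensional stoichiometric subspaces}
Let $S=\R\gamma$ and $\gamma_j=\lambda_j\gamma$. Then $f=g\gamma$, where $g=\sum_j\lambda_j\kappa_jx^{\alpha_j}$. A class is an open interval of points $x^0+t\gamma$, on which $g$ is a polynomial in $t$. A zero of $g$ is a nondegenerate steady state exactly when $g'\ne0$, and a stable one exactly when $g'<0$.

For finite $p$, the next theorem is the result of \cite{TZ}, where the sign condition is written as an inequality in the parameters.

\begin{theorem}\label{thm:one}
Let $G$ have dimension one, and let $cap(G)=(p,n,k)$. Then $p\in\{n,\infty\}$, $\lfloor n/2\rfloor\le k\le\lceil n/2\rceil$, and $(p,n,k)\ne(\infty,1,0)$. For odd $n$, we have $k=(n+1)/2$ if and only if, for some parameters with $n$ nondegenerate steady states, $g$ is positive near the left end of the class.
\end{theorem}
\begin{proof}
Lemma \ref{lm:corank} gives $p\in\{n,\infty\}$. A change of $\kappa_1$ adds a constant to the rational function $g/x^{\alpha_1}$ of $t$, which has finitely many critical values. So an arbitrarily small change makes all zeros simple, and then the signs of $g'$ at the zeros alternate. Perturbing in this way parameters with $n$ nondegenerate steady states gives $k\ge\lfloor n/2\rfloor$. Perturbing parameters with $k$ stable steady states gives $2k-1\le n$. If $2k-1=n$, the first zero after this perturbation is stable, so $g>0$ to its left.

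Conversely, suppose that $g$ has $n$ simple zeros. It has no other sign change, since that would give an additional simple zero after the perturbation. If $g$ starts positive, the first, third, and all further odd-numbered simple zeros are therefore stable.

Finally, suppose $k=0$ and $n=1$. For $\lambda_j>0>\lambda_l$, the derivative of $\log x^{\alpha_j-\alpha_l}$ along $\gamma$ is a linear form $L_{jl}$ in $1/x_1,\dots,1/x_s$. If $L_{jl}(x)<0$ at some positive $x$, we obtain a stable steady state by balancing reactions $j$ and $l$ at $x$ and making the other rate constants small. So each $L_{jl}$ has nonnegative coefficients. Write $g=g_+-g_-$ according to the signs of the $\lambda_j$. The derivative of $\log(g_+/g_-)$ is a combination of all the $L_{jl}$ with positive weights. Since $n=1$, some $L_{jl}$ is nonzero. Hence $g_+/g_-$ is strictly increasing for all parameters, and $p=1$.
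\end{proof}

\begin{lemma}\label{lm:oneex}
Every triple listed in Theorem \ref{thm:main} (a) belongs to $\T_1$.
\end{lemma}
\begin{proof}
Suppose that a polynomial is nonpositive at $0$ and has $k$ positive zeros with negative derivative. Then it has at least $2k$ nonnegative zeros. It follows that the one-species networks $\dot x=\pm\sum_{j=0}^n(-1)^j\kappa_jx^j$ give $(n,n,\lceil n/2\rceil)$ and $(n,n,\lfloor n/2\rfloor)$, as in \cite{JS}. The network $\dot x=\sum_{j=0}^n(\kappa_j-\kappa_j')x^j$ gives $(\infty,n,\lceil n/2\rceil)$. For $n\ge2$, consider
\[
\dot x_1=\dot x_2=g:=\sum_{j=0}^{n-1}(\kappa_j-\kappa_j')x_1^j-\kappa_nx_2^2/x_1 .
\]
On the class $x_2=x_1+c$, the function $x_1g$ is a polynomial in $x_1$ of degree at most $n$, with constant term $-\kappa_nc^2\le0$. Every such polynomial, including zero, occurs for some $c\ge0$. So this network gives $(\infty,n,\lfloor n/2\rfloor)$.
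\end{proof}

\section{Nondegeneracy Conjecture}\label{sec:nc}
The goal of this section is Theorem \ref{thm:D}, which disproves Conjecture \ref{conj}. We begin with an estimate for a family of plane curves. Let $\one=(1,1,1)$. For $A\in\R^3\setminus\{\one\}$, put $r(A):=\|A-\one\|_2$ and $\chi(A):=(A_1-1)/r(A)$. For $0<\lambda<1$, put
\[
\Gamma_\lambda:=\{A\in\R^3_{>0}:A_1+A_2+A_3=3,\ A_1A_2A_3=\lambda,\ A_2\ge A_3\}.
\]
We write $\Delta$ for the difference of the values of a function at two given points.

\begin{lemma}\label{lm:arc}
The set $\Gamma_\lambda$ is an arc parametrized by $A_1$. On this arc, $\chi$ is a strictly increasing function of $A_1$, and any two points satisfy $|\Delta\log r|\le\frac32|\Delta\log A_1|$.
\end{lemma}
\begin{proof}
The numbers $A_2\ge A_3$ are the roots of $T^2-(3-A_1)T+\lambda/A_1$. They are real and positive exactly when $0<A_1<3$ and $A_1(3-A_1)^2\ge4\lambda$. These conditions define a compact interval with $1$ in its interior.

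The unit vector $(A-\one)/r(A)$ has coordinate sum zero, and its second coordinate is at least its third. So it is determined by its first coordinate $\chi(A)$. Along a ray from $\one$ in the plane $\sum A_i=3$, the function $\sum\log A_i$ is strictly concave with initial derivative zero. Hence the ray meets $\Gamma_\lambda$ at most once, and $\chi$ is injective on $\Gamma_\lambda$. Since $\chi$ is continuous and has the sign of $A_1-1$, it is strictly increasing.

On $\Gamma_\lambda$, we have $r^2=6-2A_1(3-A_1)-2\lambda/A_1$. Therefore
\[
\left|\frac{d(r^2)}{d\log A_1}\right|=2\,|(A_1-A_2)(A_1-A_3)|\le\sum_{i<j}(A_i-A_j)^2=3r^2 ,
\]
and integration gives the last claim.
\end{proof}

Fix nonzero integers $e_1,\dots,e_L$. We use species with concentrations $x_1,x_2,x_3,y_1,\dots,y_L$, and the monomials
\[
w:=\prod_{l=1}^Ly_l^{e_l},\qquad u:=\prod_{l=1}^Ly_l^{2|e_l|}.
\]
There are eight reactions, with rates
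\[
\begin{array}{llll}
a_0=\kappa_1,\quad&a_1=\kappa_2x_1,&a_2=\kappa_3x_2,&a_3=\kappa_4/(x_1x_2),\\[2pt]
b_0=\kappa_5u,\quad&b_1=\kappa_6uw/x_1,\quad&b_2=\kappa_7ux_3,\quad&b_3=\kappa_8ux_1/(wx_3).
\end{array}
\]
The network is
\begin{equation}\label{eq:D}
\dot x_i=(b_i-b_0)-(a_i-a_0)\quad(1\le i\le3),\qquad
\dot y_l=3a_0-a_1-a_2-a_3\quad(1\le l\le L).
\end{equation}
It has dimension four, and a class is given by fixing the differences $y_l-y_1$. For $1\le i\le3$, let $A_i:=a_i/a_0$ and $B_i:=b_i/b_0$. The three quantities
\[
\lambda:=A_1A_2A_3=\frac{\kappa_2\kappa_3\kappa_4}{\kappa_1^3},\qquad
\mu:=B_1B_2B_3=\frac{\kappa_6\kappa_7\kappa_8}{\kappa_5^3},\qquad
\rho:=\frac{A_1B_1}{w}=\frac{\kappa_2\kappa_6}{\kappa_1\kappa_5}
\]
depend only on $\kappa$, and they can be given any positive values. The steady-state equations read
\begin{equation}\label{eq:Dss}
A_1+A_2+A_3=3,\qquad A-\one=\frac{\kappa_5}{\kappa_1}\,u\,(B-\one).
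\end{equation}

\begin{lemma}\label{lm:dich}
If \eqref{eq:D} has a steady state, then one of the following holds.
\begin{itemize}
\item[(1)] We have $\lambda=\mu=1$. The steady states in a class correspond bijectively to the solutions $y$ of $\rho w=1$ in that class. They satisfy $A=B=\one$, and all of them are degenerate.
\item[(2)] We have $\lambda,\mu<1$. Each class contains at most one steady state with $A_2\ge A_3$, and at most two in total. If there are two, their values of $\det J$ have opposite signs or are both zero.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{eq:Dss}, a steady state also satisfies $B_1+B_2+B_3=3$. The inequality of arithmetic and geometric means gives $\lambda\le1$, with equality exactly when $A=\one$, and likewise for $\mu$ and $B$. By \eqref{eq:Dss}, $A=\one$ is equivalent to $B=\one$. So either $\lambda=\mu=1$ or $\lambda,\mu<1$.

(1) Let $\lambda=\mu=1$. The equations $A=B=\one$ say that $x=(\kappa_1/\kappa_2,\kappa_1/\kappa_3,\kappa_5/\kappa_7)$ and $\rho w=1$. The function $3a_0-a_1-a_2-a_3$ is nonpositive on the positive orthant, so its gradient vanishes at each steady state. Thus the $y$-coordinates vanish on the image of $J$, and $J$ is not onto $S$.

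(2) Let $\lambda,\mu<1$, and take two steady states in one class, both with $A_2\ge A_3$. By \eqref{eq:Dss}, each of them satisfies
\[
A\in\Gamma_\lambda,\qquad B\in\Gamma_\mu,\qquad\chi(A)=\chi(B),\qquad \frac{r(A)}{r(B)}=\frac{\kappa_5}{\kappa_1}\,u .
\]
By Lemma \ref{lm:arc}, both $\Delta\log A_1$ and $\Delta\log B_1$ have the sign of $\Delta\chi$, and
\[
|\Delta\log u|\le\tfrac32\bigl(|\Delta\log A_1|+|\Delta\log B_1|\bigr)=\tfrac32|\Delta\log(A_1B_1)|=\tfrac32|\Delta\log w| .
\]
On the other hand, all $\Delta y_l$ are equal, so all $\Delta\log y_l$ have the same sign. Hence
\[
|\Delta\log w|\le\sum_l|e_l|\,|\Delta\log y_l|=\tfrac12|\Delta\log u| .
\]
The two estimates force $\Delta y=0$ and $\Delta A_1=\Delta B_1=0$. By Lemma \ref{lm:arc}, $\Delta A=\Delta B=0$. Since $A$ and $B$ determine $x$, the two steady states coincide.

Let $\iota$ be the involution of the class that fixes $x_1$ and $y$ and sends
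\[
x_2\mapsto\frac{\kappa_4}{\kappa_3x_1x_2},\qquad x_3\mapsto\frac{\kappa_8x_1}{\kappa_7wx_3}.
\]
It exchanges $a_2$ with $a_3$ and $b_2$ with $b_3$. So $f\circ\iota=Pf$, where $P$ exchanges the coordinates $x_2$ and $x_3$. By the previous paragraph, the steady states in the class form at most one orbit of $\iota$. On $S$, the derivative of $\iota$ is triangular with two negative diagonal entries, so its determinant is positive, while $\det P=-1$. The claim about $\det J$ follows by the chain rule.
\end{proof}

\begin{theorem}\label{thm:D}
Let $2\le p\le\infty$ and $0<\tau_0\le1$. There are exponents $e_l$ and a rational linear automorphism $U$ of $S$ with the following properties. The network $D$ obtained from \eqref{eq:D} by replacing $f$ with $Uf$ has $cap(D)=(p,2,1)$. It has $p$ steady states with $A=\one$ for some parameters, and a stable steady state with $A_1+A_3<\tau_0$ for some other parameters.
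\end{theorem}
\begin{proof}
Replacing $f$ with $Uf$ changes neither the steady states nor their nondegeneracy, and it multiplies every $\det J$ by $\det U$. A stable steady state in dimension four has $\det J>0$. So, for all $e$ and $U$, Lemma \ref{lm:dich} gives $cap_{nondeg}\le2$ and $cap_{stab}\le1$.

For $p=\infty$, take $e=(1,-1)$. Then $w=1$ on the whole class $y_1=y_2$. For finite $p$, take $L=p$ and $e=(1,-2,2,-2,\dots)$. On a class, $w$ is a quotient of two polynomials in $y_1$ whose degrees are $p$ and $p-1$ in some order. So $\rho w=1$ has at most $p$ solutions. Now consider the class $y_l=y_1+R^l$ ($2\le l\le p$). At its points $y_1=R^i$, $1\le i\le p+1$, we have
\[
\lim_{R\to\infty}\frac{\log w}{\log R}=h_i:=\sum_{l=1}^pe_l\max\{i,l\},
\qquad h_{i+1}-h_i=\sum_{l\le i}e_l=(-1)^{i-1}\quad(i\le p).
\]
Thus, for large $R$, the function $w$ takes the value $R^{h_1+1/2}$ at $p$ points of the class. In both cases, Lemma \ref{lm:dich} shows that $cap_{pos}=p$, and that this number is attained with $\lambda=\mu=1$.

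It remains to choose $U$. The open subset of $\E$ defined by $A_1+A_3<\tau_0$ is nonempty. Indeed, the eight rates at a given point can be prescribed freely, and we may take $b_i=a_i$ for all $i$, with $\sum A_i=3$. On this subset we have $A_2>2>A_3$, so $\pi$ is injective there by Lemma \ref{lm:dich}. By Lemma \ref{lm:nec} (1), the subset contains a nondegenerate steady state. Its image under $\iota$ is a second one, so $cap_{nondeg}=2$. Let $J$ be the Jacobian at the first, and choose a rational $U$ close to $-J^{-1}$. Then $UJ$ is close to minus the identity, so this steady state is stable for $D$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nc}]
The first statement follows from Theorem \ref{thm:D} and Lemma \ref{lm:up}. For the second, start from \eqref{eq:D} with the exponents chosen for $p$. For $l\ge2$, replace the equation for $y_l$ by
\[
\dot y_l=\theta_{l1}y_1-\theta_{l2}y_l+\theta_{l3}-\theta_{l4},
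\]
with new rate constants $\theta_{li}$. Rescaling $y_l$ only changes the rate constants, and after a rescaling the new steady-state equations are the old conservation laws. So the new network has $S=\R^s$, $cap_{pos}=p$ and $cap_{nondeg}=2$. Rename its species $X_1,\dots,X_s$. As in Lemma \ref{lm:laurent}, write it in the form \eqref{eq:sys} with integral $\gamma_j$ and nonnegative $\alpha_j$ of coordinate sum at least two.

We now use the standard devices of intermediate species and annihilating pairs. For each $i$, introduce a species $\bar X_i$ and the reaction $X_i+\bar X_i\to0$. For each $j$, write $x^{\alpha_j}=x_{i_1}\cdots x_{i_t}$. Let $C_1,\dots,C_q$ be a list that contains $(\gamma_j)_i$ copies of $X_i$ if $(\gamma_j)_i>0$, and $-(\gamma_j)_i$ copies of $\bar X_i$ if $(\gamma_j)_i<0$. Replace reaction $j$ by
\[
Z_{h-1}+X_{i_h}\rightleftharpoons Z_h\quad(2\le h\le t),\qquad
Z_t\to Z_t+E_1,\qquad
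E_h\to E_{h+1}+C_h\quad(1\le h\le q).
\]
Here $Z_1:=X_{i_1}$, $E_{q+1}:=0$, and the other $Z_h$ and $E_h$ are new species used only for this $j$. The result is bimolecular.

After an invertible linear change, its steady-state equations fall into four groups:
\begin{itemize}
\item each reversible pair is balanced;
\item each reaction consuming an $E_h$ has the same rate as the corresponding $Z_t\to Z_t+E_1$;
\item each $\bar X_i$ is produced at the rate at which it is annihilated;
\item the reactions consuming the $E_h$ produce $X_i$ and $\bar X_i$ at equal total rates.
\end{itemize}
The equations of the first three groups can be solved in turn, each for one new concentration that occurs linearly with a nonzero coefficient. The solutions are positive; for $\bar X_i$, this holds because every equation of the original system has a negative term. The last group then becomes $\sum_j\tilde\kappa_jx^{\alpha_j}\gamma_j=0$, where $\tilde\kappa$ depends on the new rate constants and ranges over all positive vectors.

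This elimination preserves the number of positive solutions and the invertibility of the full Jacobian matrix. In particular, that matrix is invertible at some steady state, so the stoichiometric subspace is the whole space. Hence $cap_{pos}$ and $cap_{nondeg}$ are unchanged.
\end{proof}

\section{Multistability}\label{sec:stab}
In this section, we construct the networks for parts (b) and (d) of Theorem \ref{thm:main}, and we finish its proof. Fix $n\ge1$, and put
\[
v_j:=\kappa_jx_1^jx_2^{j^2}\quad(0\le j\le2n),\qquad F:=\sum_{j=0}^{2n}(-1)^jv_j .
\]
In the coordinates $\xi=\log x_1$ and $\eta=\log x_2$, we have $F\in V_{2n}$ and $F_\xi=\sum_j(-1)^jjv_j$. For $1\le q\le n$, define the vector $\kappa^{(q)}$ by
\[
\sum_{j=0}^{2n}(-1)^j\kappa^{(q)}_jx_1^j=\prod_{i=1}^q(x_1-i)^2 .
\]
Its entries are positive for $j\le2q$ and zero for $j>2q$. For $\kappa=\kappa^{(q)}$, the points $(x_1,x_2)=(i,1)$, $1\le i\le q$, are multiple zeros of $F$ with $F_{\xi\xi}>0$.

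\begin{lemma}\label{lm:two}
The network $\dot x_1=-F_\xi$, $\dot x_2=-F$ has $cap=(n,n,n)$. The network $\dot x_1=F_\xi$, $\dot x_2=-F$ has $cap=(n,n,0)$. Both have dimension two.
\end{lemma}
\begin{proof}
The reaction vectors for $j=0,1$ span $\R^2$. The steady states are the multiple zeros of $F$, so there are at most $n$ by Lemma \ref{lm:sturm} (1). At a steady state, $F_\xi=0$ and $F_\eta=F_{\xi\xi}$. Hence $J$ is triangular, with diagonal entries $\mp F_{\xi\xi}/x_1$ and $-F_{\xi\xi}/x_2$. For $\kappa^{(n)}$, both networks have $n$ nondegenerate steady states, and those of the first network are stable. In the second network, the two eigenvalues are never both negative.
\end{proof}

For $1\le k\le n$, choose an integer $\omega>1/\epsilon(n,k)$, and let $H_{n,k}$ be the network
\[
\dot x_1=F,\qquad\dot x_2=v_0+\omega\sum_{j>2k}v_j-v_*,\qquad\dot x_3=F_\xi,
\qquad\text{where }v_*:=\kappa_*x_1x_2x_3 .
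\]
Let $H_{n,0}$ be obtained from $H_{n,n}$ by changing the sign of $\dot x_3$. In all cases, the second equation determines a positive $x_3$, so the steady states correspond bijectively to the multiple zeros of $F$.

\begin{lemma}\label{lm:three}
For $0\le k\le n$, the network $H_{n,k}$ has dimension three and $cap(H_{n,k})=(n,n,k)$. For every $t>0$, it has a steady state with $\sum_{j\ge3}v_j<tv_0$ for some rate constants.
\end{lemma}
\begin{proof}
The reaction vectors of $v_0$, $v_1$ and $v_*$ span $\R^3$. Let $k\ge1$. At a steady state,
\[
J\operatorname{diag}(x)=
\begin{pmatrix}0&F_{\xi\xi}&0\\R_1&R_2&-v_*\\F_{\xi\xi}&F_{\xi\xi\xi}&0\end{pmatrix},
\qquad R_i:=\omega\sum_{j>2k}(j^i-1)v_j-v_0 .
\]
The determinant of this matrix is $-v_*F_{\xi\xi}^2$. So Lemma \ref{lm:sturm} (1) and the choice $\kappa^{(n)}$ give $cap_{pos}=cap_{nondeg}=n$. For $\kappa^{(1)}$, there is a nondegenerate steady state with $\sum_{j\ge3}v_j=0$. Making the zero rate constants slightly positive proves the last claim.

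At a stable steady state, the trace $R_2/x_2$ is negative, and so $\sum_{j>2k}v_j<v_0/\omega$. By Lemma \ref{lm:trunc}, $cap_{stab}\le k$. For $\kappa^{(k)}$, we have $R_1=R_2=-v_*=-v_0$. The characteristic polynomial of $J$ is then $T^3+c_1T^2+c_2T+c_3$, where
\[
c_1=\frac{v_0}{x_2},\qquad
c_2=\frac{v_0F_{\xi\xi}}{x_1x_2}+\frac{v_0F_{\xi\xi\xi}}{x_2x_3},\qquad
c_3=\frac{v_0F_{\xi\xi}^2}{x_1x_2x_3}.
\]
Let $\kappa_*\to0$. At each of the $k$ steady states with $(x_1,x_2)=(i,1)$, we have $x_3\to\infty$, while the other quantities in these formulas stay fixed and $F_{\xi\xi}>0$. So the Routh--Hurwitz conditions $c_1>0$ and $c_1c_2>c_3>0$ hold for small $\kappa_*$. These $k$ stable steady states persist when the zero rate constants are made slightly positive.

The network $H_{n,0}$ has the same steady states as $H_{n,n}$, with $\det J$ replaced by its negative. Thus $\det J\ge0$, which rules out stability in dimension three.
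\end{proof}

\begin{lemma}\label{lm:glue}
If $0\le k\le n$ and $2\le n<p\le\infty$, then $(p,n,k)\in\T_9$.
\end{lemma}
\begin{proof}
Let $H=H_{n,k}$, and fix a rational number $0<\epsilon\le\epsilon(n,1)$. Fix rate constants for which $H$ has $n$ nondegenerate steady states, and rate constants for which it has $k$ stable ones. Choose $\tau_0\in(0,1]$ so small that all these steady states satisfy $\sum_{j\ge3}v_j<(\epsilon/\tau_0)v_0$. Let $D$ be the network of Theorem \ref{thm:D} for $p$ and $\tau_0$.

Take $D$ and $H$ with disjoint species and independent rate constants. Add two species with
\[
\dot z_1=v_0-a_1-a_3-\kappa'z_1,\qquad\dot z_2=\epsilon a_0-\sum_{j\ge3}v_j-\kappa''z_2 .
\]
This extends the existing reaction vectors and adds two reactions. The resulting network $G$ has stoichiometric subspace $S_D\times\R^3\times\R^2$, of dimension nine.

The ratio $\tau:=v_0/a_0$ is a quotient of two rate constants. It can be given any positive value by multiplying all rate constants of $D$ by a common factor, which affects neither the steady states of $D$ nor their type. Since $z_1$ and $z_2$ must be positive, the steady states of $G$ correspond to the pairs, formed by a steady state of $D$ and a steady state of $H$, such that
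\begin{equation}\label{eq:gate}
A_1+A_3<\tau\qquad\text{and}\qquad\sum_{j\ge3}v_j<\frac{\epsilon}{\tau}\,v_0 .
\end{equation}
The Jacobian is block triangular. So a steady state of $G$ is nondegenerate, or stable, exactly when both members of the pair are.

Suppose $\tau\le1$. The first inequality in \eqref{eq:gate} forces $A_2>2>A_3$. By Lemma \ref{lm:dich}, at most one steady state of $D$ in a class satisfies it. So the three counts for $G$ are at most $n$, $n$ and $k$.

Suppose $\tau>1$. By Lemma \ref{lm:trunc}, at most one steady state of $H$ satisfies the second inequality. So the three counts are at most $p$, $2$ and $\min\{1,k\}$.

Hence $cap(G)\le(p,n,k)$ in each coordinate. To attain $n$ and $k$, take $\tau=\tau_0$, the stable steady state of $D$ from Theorem \ref{thm:D}, and the rate constants of $H$ fixed above. To attain $p$, take $\tau=3$, the $p$ steady states of $D$ with $A=\one$, and the steady state of $H$ given by Lemma \ref{lm:three} for $t=\epsilon/3$.
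\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The inclusions follow from Lemma \ref{lm:up} and Lemma \ref{lm:nec} (2). Part (a) follows from Theorem \ref{thm:one} and Lemma \ref{lm:oneex}. Part (b) follows from (a) if $n=0$, and from Lemmas \ref{lm:two} and \ref{lm:three} if $n\ge1$. Part (c) is contained in Theorem \ref{thm:D}.

For (d), let $(p,n,k)\in\T$. If $p=n$, use (b). If $p>n\ge2$, use Lemma \ref{lm:glue}. If $p>n$ and $n\le1$, the definition of $\T$ forces $p=\infty$. The triples $(\infty,0,0)$ and $(\infty,1,1)$ lie in $\T_1$ by (a), and then $(\infty,1,0)$ lies in $\T_2$ by Lemma \ref{lm:up}.
\end{proof}

\section{Discussion}\label{sec:dis}
Theorem \ref{thm:main} determines $\T_d$ for $d=1$ and for $d\ge9$. For $2\le d\le8$, it gives only partial information, and we do not claim that nine is the least dimension with $\T_d=\T$. In particular, we do not know whether Conjecture \ref{conj} holds in dimensions two and three. Nor do we know whether $(n,n,k)\in\T_2$ for all $0<k<n$.

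Another direction is to restrict the class of networks. For dissipative networks without boundary steady states, the Brouwer degree is known \cite{CFMW}, and it limits the proportion of stable steady states. So the list of triples must be different for that class. It would be interesting to find this list, and to decide whether Conjecture \ref{conj} holds for such networks or for weakly reversible ones.

\end{document}
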